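\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\T}[1]{{}^t{#1}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cusp}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
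\newcommand{\eps}{\varepsilon}
\newcommand{\Nm}{\mathrm N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\sq}{sq}

\begin{document}

\title[Sharp local equidistribution for Siegel modular forms]{Local
spectral equidistribution for Siegel modular forms: the sharp error
term for almost all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kowalski, Saha and Tsimerman proved that the Satake parameters of Siegel
cusp forms of genus $2$ and weight $k$, weighted by Bessel periods,
equidistribute with an error $O(N^{1+\eps}k^{-2/3})$ for polynomial test
functions of size $N$. We show that in mean square over $k$ the error is
$O(N^{1/2+\eps}k^{-2})$, for every $N$. For the trivial class group
character, both this bound and the resulting range $N<k^{4-\eps}$ are
best possible. The obstruction comes from the Saito--Kurokawa lifts. Once
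these are removed, equidistribution persists on average over $k$ for
$N<k^{5-\eps}$. We also obtain an estimate which is uniform in the
discriminant of the Bessel period.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The local components of a family of cusp forms should become
equidistributed as the family grows. For analytic applications, what
matters is how large a Hecke operator may be before this stops being
true. We answer this question, for almost all weights, in the family of
Siegel cusp forms studied by Kowalski, Saha and Tsimerman~\cite{KST}.
Here is the simplest instance.

\begin{theorem}\label{th:sample}
Let $\cusp_k^*$ be an orthogonal Hecke basis of the Siegel cusp forms of
weight $k$ on $\Sp(4,\Z)$. For $F=\sum a(F,T)e(\Tr TZ)$ in $\cusp_k^*$,
let $\lambda(F,p)$ be the $p$-th coefficient of the spinor $L$-function,
normalized to have center $1/2$, and put
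\[
\omega_k^F=c_k\frac{|a(F,1)|^2}{\langle F,F\rangle},\qquad
c_k=\frac{\sqrt\pi}{4}(4\pi)^{3-2k}\Gamma(k-\tfrac32)\Gamma(k-2).
\]
Then for all primes $p$, all $K\geq6$ and all $\eps>0$,
\[
\frac1K\sum_{\substack{K\leq k\leq2K\\k\text{ even}}}
\Bigl|\sum_{F\in\cusp_k^*}\omega_k^F\lambda(F,p)
-\frac{1+\chi_4(p)}{\sqrt p}\Bigr|^2\ll_\eps\frac{p^{1+\eps}}{K^4}.
\]
If $\delta>0$ is fixed, $K$ is large and $K^{2+\delta}\leq p\leq
K^{1/\delta}$, the left-hand side is $\gg pK^{-4}$.
\end{theorem}

The lower bound is due to the Saito--Kurokawa lifts. They carry a total
mass of order $k^{-2}$ and have $\lambda(F,p)$ close to $p^{1/2}$. The
upper bound says that nothing else in the family contributes more.

\subsection{Local equidistribution statement}

Let $-d<0$ be a fundamental discriminant. Write $\cO$, $h$, $w$ and
$\chi_d$ for the ring of integers, class number, number of units and
quadratic character of $\Q(\sqrt{-d})$. Let $\Lambda$ be a character of
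the class group, and put $d_\Lambda=1$ if $\Lambda^2=1$ and $d_\Lambda=2$
otherwise. For $M\geq1$, let $\cF_M$ be a set of representatives for the
$\SL(2,\Z)$-classes of primitive positive binary forms of discriminant
$-dM^2$. We view $\Lambda$ as a function on $\cF_M$ through the
projection from the ring class group of conductor $M$ to the class group.
The weights of~\cite{KST} are
\[
\omega_k^F=\frac{4c_kd_\Lambda}{wh}\Bigl(\frac d4\Bigr)^{3/2-k}
\frac{|a(d,\Lambda;F)|^2}{\langle F,F\rangle},\qquad
a(d,\Lambda;F)=\sum_{Q\in\cF_1}\overline{\Lambda(Q)}a(F,Q).
\]
Theorem~\ref{th:sample} concerns the case $d=4$.

Let $a_p^{\pm1},b_p^{\pm1}$ be the spinor Satake parameters of $F$ at
$p$. Let $\mu_p$ be the Plancherel measure of the local Bessel model
attached to $(d,\Lambda)$. It is a probability measure on the tempered
set $|a_p|=|b_p|=1$, given explicitly in~\cite[\S1.2]{KST}. For $N\geq1$,
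let $\cP(N)$ be the space of polynomials in the pairs
$(a_p+a_p^{-1},b_p+b_p^{-1})$, $p\mid N$, which are symmetric and of
total degree at most $v_p(N)$ in the pair indexed by $p$. For
$\varphi\in\cP(N)$, we write $\mu(\varphi)$, $\|\varphi\|_2$ and
$\|\varphi\|_\infty$ for the integral and the norms with respect to
$\prod_{p\mid N}\mu_p$. We put
\[
\nu_k(\varphi)=\sum_{F\in\cusp_k^*}\omega_k^F\varphi(F)
=\nu_k^\sharp(\varphi)+\nu_k^\flat(\varphi),
\]
where $\nu_k^\sharp$ is the sum over the Saito--Kurokawa lifts and
$\nu_k^\flat$ the sum over the other forms. The error terms are
\[
E_k(\varphi)=\nu_k(\varphi)-\mu(\varphi),\qquad
E_k^\flat(\varphi)=\nu_k^\flat(\varphi)-\mu(\varphi).
\]
The main theorem of~\cite[Theorem~1.6]{KST} states that
\begin{equation}\label{eq:kst}
E_k(\varphi)\ll_{d,\eps}N^{1+\eps}k^{-2/3}\|\varphi\|_\infty
\end{equation}
for even $k$ and factorizable $\varphi\in\cP(N)$.

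We write $k\sim K$ if $k$ is even and $K\leq k\leq2K$, where $K\geq6$.
We fix a smooth function $V\geq0$, supported in $[1,2]$ and not
identically zero. For any sequence $(x_k)$ we set
\[
\|x_k\|_K=\Bigl(\frac1K\sum_{k\sim K}|x_k|^2\Bigr)^{1/2},\qquad
\langle x_k\rangle_K=\frac1K\sum_{k\sim K}V\Bigl(\frac kK\Bigr)x_k.
\]

\begin{theorem}[The sharp error term]\label{th:main}
Fix $d$, $\Lambda$ and $\eps,\delta>0$.
\par
\emph{(1)} For all $K$, $N$ and $\varphi\in\cP(N)$, we have
\[
\|E_k(\varphi)\|_K\ll N^{1/2+\eps}K^{-2}\|\varphi\|_2.
\]
\par
\emph{(2)} Let $\Lambda=1$ and let $K$ be large. For every $N$ with
$K^{2+\delta}\leq N\leq K^{1/\delta}$, there is $\varphi\in\cP(N)$ with
$\|\varphi\|_2=1$ and $\|\varphi\|_\infty\ll N^\eps$ such that
\[
\|E_k(\varphi)\|_K\gg N^{1/2}K^{-2}.
\]
If moreover $N\geq K^{4+\delta}$, then $|E_k(\varphi)|\gg N^{1/2}K^{-2}$
for every $k\sim K$.
\end{theorem}

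So equidistribution holds for almost all weights when $N\leq
k^{4-\delta}$, and for $\Lambda=1$ it fails for all large weights when
$N$ is of size $k^{4+\delta}$. If the set of primes is fixed, a single
set of weights of density one serves for all test functions
(Corollary~\ref{cor:density}). Removing the lifts lowers the error term
and allows us to pass the exponent $4$.

\begin{theorem}[Removing the lifts]\label{th:flat}
Fix $d$, $\Lambda$ and $\eps>0$. For all $K$, $N$ and
$\varphi\in\cP(N)$, we have
\begin{align*}
\|E_k^\flat(\varphi)\|_K&\ll(NK)^\eps
\bigl(N^{1/4}K^{-3/2}+NK^{-4}\bigr)\|\varphi\|_2,\\
\langle E_k^\flat(\varphi)\rangle_K&\ll(NK)^\eps
\bigl(N^{1/4}K^{-3/2}+N^{1/2}K^{-5/2}\bigr)\|\varphi\|_2.
\end{align*}
In particular, on average over $k$, the non-lifts equidistribute in the
range $N\leq K^{5-\delta}$, for any $\delta>0$.
\end{theorem}

The discriminant may also grow, and the weights may be restricted to an
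arbitrary set.

\begin{theorem}[Uniformity]\label{th:uniform}
Let $dN\leq K^{10}$, and let $\mathcal W$ be a set of $H\geq1$ weights
$k\sim K$. For all $\Lambda$ and $\varphi\in\cP(N)$, we have
\[
\Bigl(\frac1H\sum_{k\in\mathcal W}|E_k(\varphi)|^2\Bigr)^{1/2}\ll
K^\eps\Bigl(\frac{d^{1/2}N^{1/4}}{K^{4/3}}+\frac{(dN)^{1/2}}{K^2}
+\frac{d^{3/2}N}{H^{1/2}K^{7/2}}\Bigr)\|\varphi\|_2,
\]
with an ineffective constant depending only on $\eps$. This saves a
power of $K$ whenever $d^{3/2}N\leq H^{1/2}K^{7/2-\delta}$.
\end{theorem}

\begin{remark}
The bound in Theorem~\ref{th:main}(1) is false for individual weights:
it can fail by a factor of about $k^{1/6}$
(Proposition~\ref{pr:exceptional}). We do expect that
$E_k(\varphi)=o(\|\varphi\|_2)$ for \emph{every} $k$ when $d$ is fixed
and $N\leq k^{4-\delta}$, but we do not prove this. For a single weight,
Theorem~\ref{th:uniform} stops at the exponent $7/2$.
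\end{remark}

\begin{remark}
The estimate~\eqref{eq:kst} was extended to higher level by
Dickson~\cite{Di}; see also Knightly and Li~\cite{KL}. In the weight
aspect, the closest work is that of Blomer~\cite{Bl} and Zhao~\cite{Zh},
who treat $d=4$ and Fourier coefficients at scalar matrices. The rapid
decay of Bessel functions used there gives the range $N\leq
k^{2-\delta}$, and~\cite[Lemma~3.2]{Zh} gives $N\leq K^{5/2-\delta}$
after a smooth average over $k$. Blomer~\cite{Bl}, and Blomer and
Das~\cite{BD}, obtain further cancellation in moments of $L$-functions by
summing over the Hecke operators, which is not possible for a single test
function. Felber~\cite{Fe} averages the same trace formula over $k$ in a
restriction problem. The special role of the moduli which are
similitudes was discovered in~\cite{Bl}. For $\GL(2)$, mean values over
the weight in trace formulas have been exploited by Jung and
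Sardari~\cite{JS} and by Carmichael and Kimmel~\cite{CK}.
\end{remark}

The paper is organized as follows. Section~\ref{s:bessel} recalls
from~\cite{KST} the passage from Satake parameters to Fourier
coefficients. In Section~\ref{s:petersson} we write the Bessel integral
in Kitaoka's formula as a coefficient with respect to an orthogonal
system indexed by $k$. This gives a large sieve inequality in the weight,
which controls all rank two moduli except the similitudes. In
Section~\ref{s:sk} we show that the similitudes reproduce the
contribution of the lifts. The theorems are deduced in
Section~\ref{s:equi}, and Section~\ref{s:appl} deals with individual
weights.

\subsection{Notation}

We identify the form $[t_1,t_2,t_3]=t_1x^2+t_2xy+t_3y^2$ with its
semi-integral matrix. The adjugate of a $2\times2$ matrix $C$ is $C^*$.
The norm in $\Q(\sqrt{-d})$ is $\Nm$, the divisor function is $\tau$, the
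M\"obius function is $\mu(n)$, and $\sq(n)$ is the largest integer whose
square divides $n$. The value of $\eps$ may change from line to line, and
implied constants may depend on $\eps$ and $V$. A quantity is
\emph{negligible} if it is $O(K^{-100})$. Writing $c=r^2c'$ with
$r=\sq(c)$, we see that for $Y\geq1$
\begin{equation}\label{eq:sq}
\sum_{c\leq Y}\sq(c)(c,M^2)^{1/2}\leq
Y\tau(M^2)\sum_{r\leq Y}\frac{(r,M)}r\ll M^\eps Y^{1+\eps}.
\end{equation}

\section{Bessel models}\label{s:bessel}

Let $U_p^{l,m}$ be Sugano's polynomials~\cite[Theorem~2.5]{KST}, and put
$U^{L,M}=\prod_pU_p^{v_p(L),v_p(M)}$. Thus $U^{1,1}=1$. We need three
facts from~\cite[Proposition~2.7, Lemma~2.8, Theorem~2.10]{KST}. First,
every element of $\cP(N)$ is a combination of the $U^{L,M}$ with
$LM^2\mid N$. By a dimension count, these form a basis of $\cP(N)$.
Second,
\begin{equation}\label{eq:tempered}
\|U^{L,M}\|_\infty\ll(LM)^\eps.
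\end{equation}
Third, with $h_M=|\cF_M|$, every $F\in\cusp_k^*$ satisfies the key
relation
\begin{equation}\label{eq:key}
\frac h{h_M}\sum_{T\in\cF_M}\overline{\Lambda(T)}a(F,LT)
=L^{k-3/2}M^{k-2}a(d,\Lambda;F)\,U^{L,M}(F).
\end{equation}
Here the class group used in~\cite{KST} has been identified with $\cF_M$
by~\cite[Proposition~5.3]{PSS}. If $w_M$ is the number of units in the
order of conductor $M$, the class number formula for orders and Siegel's
theorem give
\begin{equation}\label{eq:hM}
h_M=\frac{w_M}whM\prod_{p\mid M}\Bigl(1-\frac{\chi_d(p)}p\Bigr),\qquad
\frac{M^{1/2}}{h_M}\ll(dM)^{-1/2+\eps}.
\end{equation}

For positive semi-integral matrices $Q,T$, define
\[
\Delta_k(Q,T)=8c_k(\det QT)^{3/4-k/2}\sum_{F\in\cusp_k^*}
\frac{\overline{a(F,Q)}a(F,T)}{\langle F,F\rangle}.
\]
Two applications of~\eqref{eq:key} give
\begin{equation}\label{eq:nu}
\nu_k\bigl(\overline{U^{L',M'}}U^{L,M}\bigr)=
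\frac{d_\Lambda h(MM')^{1/2}}{2wh_Mh_{M'}}
\sum_{Q\in\cF_{M'}}\sum_{T\in\cF_M}
\Lambda(Q)\overline{\Lambda(T)}\Delta_k(L'Q,LT).
\end{equation}
The orthogonality in the next lemma is used in~\cite[\S4]{KST}. We
include a proof because we need the norms uniformly in $d$.

\begin{lemma}\label{lm:basis}
The $U^{L,M}$ are orthogonal with respect to $\mu$, and
$\|U^{L,M}\|_2^2=\prod_{p\mid M}(1-\chi_d(p)/p)^{-1}$. Hence every
$\varphi\in\cP(N)$ can be written as
\[
\varphi=\sum_{LM^2\mid N}\hat\varphi(L,M)U^{L,M},\qquad
\sum_{LM^2\mid N}|\hat\varphi(L,M)|\ll N^\eps\|\varphi\|_2,
\]
uniformly in $d$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $k\to\infty$ in~\eqref{eq:nu}. By~\cite[Theorem~1.6]{KST}, the left
side tends to the inner product. By~\eqref{eq:kitaoka}
and~\eqref{eq:small} below, $\Delta_k(L'Q,LT)$ tends to the number of
$\GL(2,\Z)$-equivalences between $L'Q$ and $LT$. There are none unless
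$(L,M)=(L',M')$. In that case there are $w_M$ proper ones if $Q=T$, and
$w_M$ improper ones if $Q$ and $T$ lie in inverse classes. The double sum
therefore tends to $w_M\sum_Q(1+\Lambda(Q)^2)=2w_Mh_M/d_\Lambda$,
and~\eqref{eq:hM} gives the norm. The last assertion follows by
Cauchy--Schwarz.
\end{proof}

\section{The Petersson formula and orthogonality in the weight}
\label{s:petersson}

In this section $K$ is large, $k\sim K$ and $dLM^2\leq K^{10}$. No
implied constant depends on $d$ or $\Lambda$.

\subsection{Kitaoka's formula}

We use the formula of Kitaoka~\cite{Ki}, with the constants
of~\cite[Lemma~1]{Bl}:
\begin{multline}\label{eq:kitaoka}
\Delta_k(Q,T)=|\{g\in\GL(2,\Z):\T gQg=T\}|\\
+\sqrt2\,\pi i^k\sum_\pm\sum_{s,c\geq1}\sum_{(P,S)}
\frac{H^\pm(P,S;c)}{c^{3/2}s^{1/2}}
J_{k-3/2}\Bigl(\frac{4\pi\sqrt{\det QT}}{cs}\Bigr)
+8\pi^2\sum_{C}\frac{\Kl(Q,T;C)}{|\det C|^{3/2}}\cJ_k(x_+,x_-).
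\end{multline}
The three terms are said to have rank $0$, $1$ and $2$, and the series
converge absolutely.

In the rank $1$ term, $P=[p_1,p_2,s]$ and $S=[s_1,s_2,s]$ are equivalent
to $Q$ and $T$ respectively. The pair $(P,S)$ runs over a family,
independent of $k$, of size $\asymp r_Q(s)r_T(s)$, where $r$ counts
primitive representations. The exponential sum is
\[
H^\pm(P,S;c)=\sum_{\substack{x,y\bmod c\\(x,c)=1}}
e\Bigl(\frac{\bar x(sy^2\mp p_2y+p_1)+s_2y+s_1x}c
\mp\frac{p_2s_2}{2cs}\Bigr).
\]
The sum over $y$ is a Gauss sum, so $H^\pm\ll c^{3/2}(s,c)^{1/2}$.

In the rank $2$ term, $C$ runs over the non-singular matrices in
$M(2,\Z)$. The numbers $x_+\geq x_->0$ are such that $(x_\pm/4\pi)^2$ are
the eigenvalues of $TC^{-1}Q\,\T C^{-1}$, and
\[
\cJ_k(x_+,x_-)=\int_0^{\pi/2}J_{k-3/2}(x_+\sin\theta)
J_{k-3/2}(x_-\sin\theta)\sin\theta\,d\theta.
\]
The Kloosterman sum is $\Kl(Q,T;C)=\sum e(\Tr(AC^{-1}Q+C^{-1}DT))$. It
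runs over the matrices
$\bigl(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\bigr)\in\Sp(4,\Z)$
with the given block $C$, modulo integral translations on both sides. For
$g_1,g_2\in\GL(2,\Z)$ we have
\begin{equation}\label{eq:change}
\Kl(Q,T;g_1^{-1}Cg_2^{-1})=\Kl(g_1Q\,\T g_1,\T g_2Tg_2;C).
\end{equation}
If $C=\mathrm{diag}(c_1,c_2)$ with $c_1\mid c_2$ and $Q=[q_1,q_2,q_3]$,
then
\begin{equation}\label{eq:weil}
\Kl(Q,T;C)\ll c_1^2c_2^{1/2+\eps}(c_2,q_3)^{1/2}
\end{equation}
uniformly in $Q$ and $T$. This is~\cite[Proposition~1]{Ki}, combined with
the symmetry $\Kl(Q,T;C)=\Kl(T,Q;\T C)$.

\subsection{The Bessel integral}

From $|J_\nu(x)|\leq(x/2)^\nu/\Gamma(\nu+1)$ we get
\begin{equation}\label{eq:small}
|J_\nu(x)|\leq(3x/2K)^{K-2}\qquad(\nu\geq K-2,\ 0\leq x\leq K/2).
\end{equation}
For all $x>0$ we have $J_0(x),J_1(x),J_2(x)\ll x^{-1/2}$ and
\begin{equation}\label{eq:halfint}
J_{k-3/2}(x)\ll K^{-1/3},\qquad\|J_{k-3/2}(x)\|_K\ll K^{-1/2}.
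\end{equation}
The last bound follows from
$\sum_{j\geq0}J_{j+1/2}(x)^2=\mathrm{Si}(2x)/\pi$, see
\cite[10.60.11]{DLMF}. The functions $\sqrt{4k-6}\,J_{2k-3}(t)$ are
orthonormal in $L^2((0,\infty),dt/t)$ by~\cite[10.22.55]{DLMF}. Bessel's
inequality therefore gives, for any $R>0$,
\begin{equation}\label{eq:bessel}
\Bigl\|\int_0^\infty G(t)J_{2k-3}(Rt)\,dt\Bigr\|_K^2\ll
\frac1{K^2}\int_0^\infty|G(t)|^2t\,dt.
\end{equation}

\begin{lemma}\label{lm:identities}
Put $u=x_+-x_-$ and $R=2\sqrt{x_+x_-}$. Let $P_j$ be the Legendre
polynomial, and let $\varrho(y)=(u^2+2x_+x_-(1-y))^{1/2}$. Then
\begin{align}
\cJ_k(x_+,x_-)&=\int_0^1J_0\bigl(u\sqrt{1-t^2}\bigr)J_{2k-3}(Rt)\,dt
\label{eq:id1}\\
&=\frac R4\int_{-1}^1\frac{J_1(\varrho(y))}{\varrho(y)}P_{k-2}(y)\,dy.
\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
By~\cite[10.9.27]{DLMF},
\[
J_\nu(x_+)J_\nu(x_-)=\frac2\pi\int_0^{\pi/2}
J_{2\nu}(R\sin\phi)\cos(u\cos\phi)\,d\phi.
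\]
So $\cJ_k$ is $2/\pi$ times the integral of
$J_{2k-3}(R\xi_1)\cos(u\xi_2)$ over the positive octant of the sphere
$\xi_1^2+\xi_2^2+\xi_3^2=1$. Integrating first over the arcs $\xi_1=t$
gives~\eqref{eq:id1}.

The addition theorem~\cite[10.60.2]{DLMF} gives
\[
J_{k-3/2}(x_+\sin\theta)J_{k-3/2}(x_-\sin\theta)=\frac R{2\pi}
\int_{-1}^1\frac{\sin(\varrho(y)\sin\theta)}{\varrho(y)}P_{k-2}(y)\,dy.
\]
Since $\int_0^{\pi/2}\sin(\varrho\sin\theta)\sin\theta\,d\theta=
\frac\pi2J_1(\varrho)$, we obtain~\eqref{eq:id2}.
\end{proof}

The first formula separates $k$ from $u$, and leads to a large sieve
inequality.

\begin{lemma}\label{lm:sieve}
Let $\beta>0$ and $Y\geq1$. For $1\leq n\leq Y$, let $x_\pm(n)>0$ be such
that $x_+(n)-x_-(n)=\beta\sqrt n$ and $x_+(n)x_-(n)$ is independent of
$n$. Then for all complex numbers $z_n$,
\[
\Bigl\|\sum_{n\leq Y}z_n\cJ_k(x_+(n),x_-(n))\Bigr\|_K^2\ll
\frac{\log2Y}{K^2}\Bigl(1+\frac{\sqrt Y}\beta\Bigr)
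\sum_{n\leq Y}\frac{|z_n|^2}{\beta\sqrt n}.
\]
\end{lemma}

\begin{proof}
Put $u_n=\beta\sqrt n$. By~\eqref{eq:id1}, \eqref{eq:bessel} and the
substitution $t\mapsto\sqrt{1-t^2}$, the left side is
\[
\ll K^{-2}\int_0^1\Bigl|\sum_nz_nJ_0(u_nt)\Bigr|^2t\,dt.
\]
Lommel's formula, together with the trivial estimate when $|u-v|\leq1$,
gives
\[
\int_0^1J_0(ut)J_0(vt)t\,dt=\frac{uJ_1(u)J_0(v)-vJ_0(u)J_1(v)}{u^2-v^2}
\ll\frac1{\sqrt{uv}\,(1+|u-v|)}.
\]
Now use $2|z_mz_n|(u_mu_n)^{-1/2}\leq|z_m|^2/u_m+|z_n|^2/u_n$ and
$|u_m-u_n|\geq\beta|m-n|/(2\sqrt Y)$.
\end{proof}

The second formula handles smooth averages.

\begin{lemma}\label{lm:smooth}
If $x_+>x_-$, then $\langle\cJ_k(x_+,x_-)\rangle_K\ll
K^{-3}x_+x_-(x_+-x_-)^{-2}$.
\end{lemma}

\begin{proof}
We have $\langle P_{k-2}(y)\rangle_K=\frac12(\Phi(y)+\Phi(-y))$, where
\[
\Phi=\frac1K\sum_{j\geq0}V\Bigl(\frac{j+2}K\Bigr)P_j
=\sum_j(2j+1)z_jP_j.
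\]
Here $z_j=K^{-2}V_0(j/K)$, with $V_0$ supported in $[1/2,3]$ and with
derivatives bounded independently of $K$. We recall the standard
localization argument for such kernels. The recurrence
$(2j+1)yP_j=(j+1)P_{j+1}+jP_{j-1}$ shows that multiplying $\Phi$ by $1-y$
replaces $z_j$ with
\[
-\frac{j(z_{j+1}-2z_j+z_{j-1})+(z_{j+1}-z_j)}{2j+1}.
\]
This is $K^{-2}$ times a sequence of the same kind. Doing this three
times and using $|P_j|\leq1$, we get $\Phi(y)\ll(1+K^2(1-y))^{-3}$.
Therefore
\[
\int_{-1}^1|\Phi|\ll K^{-2},\qquad\int_{-1}^1(1-y)|\Phi|\ll K^{-4},
\qquad\int_{-1}^1\Phi=0,
\]
the last because $P_0$ does not occur in $\Phi$.

Let $G(y)=J_1(\varrho(y))/\varrho(y)$. As $\varrho\geq u$, we have $G\ll
u^{-3/2}$ and $G'=x_+x_-J_2(\varrho)/\varrho^2\ll R^2u^{-5/2}$ on
$[-1,1]$. Estimating directly, or after subtracting $G(\pm1)$, we find
\[
\int_{-1}^1G(\pm y)\Phi(y)\,dy\ll
\min(K^{-2}u^{-3/2},R^2K^{-4}u^{-5/2})\leq RK^{-3}u^{-2}.
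\]
The lemma follows from~\eqref{eq:id2}.
\end{proof}

\subsection{Counting the moduli}\label{ss:count}

We sort the triples $(Q,T,C)$, with $Q\in\cF_1$ and $T\in\cF_M$,
according to the numbers $x_\pm$ which occur in $\Delta_k(Q,LT)$. The
parametrization is of the kind used to count pairs of Heegner
points~\cite[Chapter~II]{GZ}.

Fix representatives of the ideal classes of $\cO$. For each $Q$, identify
$(\Z^2,Q)$ with $(\fa,\Nm z/\Nm\fa)$, where $\fa$ is one of these
representatives. For each $T$, identify $(\Z^2,T^*)$ with
$(\fl,\Nm z/\Nm\fb)$, where $\fl$ is a lattice, $\fb=\cO\fl$ is one of
the representatives, and $[\fb:\fl]=M$. We use oriented bases, so that
$\fa$ determines $Q$ and $\fl$ determines $T$. The matrix $\T C^*$ then
becomes an injective map
\[
\phi:\fl\to\fa,\qquad\phi(z)=\alpha z+\alpha'\bar z,
\qquad\alpha,\alpha'\in\Q(\sqrt{-d}),
\]
whose image has index $c=|\det C|$.

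Write $\cO=\Z[\vartheta]$. For $z\in M\fb\subset\fl$ we have
\[
\phi(\vartheta z)-\bar\vartheta\phi(z)=(\vartheta-\bar\vartheta)\alpha z,
\qquad
\phi(\vartheta z)-\vartheta\phi(z)=(\bar\vartheta-\vartheta)\alpha'\bar z.
\]
Hence the ideals
\[
\fm=\alpha M\sqrt{-d}\,\fb\fa^{-1},\qquad
\fm'=\alpha'M\sqrt{-d}\,\bar\fb\fa^{-1}
\]
are integral, or zero. If $\phi(M\fb)\subset g\fa$ for an integer $g$,
the same identities show that $g$ divides both.

Let $Q_C=C^*Q\,\T C^*$, which is the form $Q\circ\phi$. The eigenvalues
of $TQ_C$ are $\det T$ times the extreme values of $Q_C/T^*$. They are
therefore $\frac14(\sqrt{\Nm\fm}\pm\sqrt{\Nm\fm'})^2$. Their product is
$(dMc/4)^2$, so $|\Nm\fm-\Nm\fm'|=dMc$. With $n=\min(\Nm\fm,\Nm\fm')$,
we obtain
\begin{equation}\label{eq:xpm}
x_\pm=\frac{2\pi\sqrt L}c\bigl(\sqrt{n+dMc}\pm\sqrt n\bigr),\qquad
2\Tr(TQ_C)=2n+dMc.
\end{equation}
Define
\[
A(c,n)=\sum\Lambda(Q)\overline{\Lambda(T)}\Kl(Q,LT;C),
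\]
the sum being over the triples with invariants $c$ and $n$.

We call $C$ a \emph{similitude} if $n=0$, that is, if $\alpha'=0$ or
$\alpha=0$. The second case reduces to the first on replacing $\fl$ by
$\bar\fl$. In the first case, $\alpha$ is any non-zero element of
$\fc=\fa\fb^{-1}$. Put $\fn=\alpha\fc^{-1}$ and $m=\Nm\fn$. Then
\begin{equation}\label{eq:sim}
c=Mm,\qquad Q_C=mT^*,
\end{equation}
and the first elementary divisor $c_1$ of $C$ is the largest integer
dividing $\fn$.

\begin{lemma}\label{lm:count}
We have $A(c,0)=0$ unless $M\mid c$, and
$A(Mm,0)\ll h_MMm\,\tau(m)\sq(m)$. For $Y\geq1$,
\[
\sum_{1\leq n\leq Y}|A(c,n)|^2\ll(dMcY)^\eps\,c\,\gamma(c)^2\,Y,\qquad
\gamma(c)=\sq(c)(c,M^2)^{1/2}.
\]
\end{lemma}

\begin{proof}
Given $T$, each integral ideal $\fn$ arises from $2w$ pairs $(Q,C)$. The
Kloosterman sum has at most $c_1^2c_2=c_1c$ terms, and $c_1^2\mid m$.
This proves the first assertion.

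Now let $n\geq1$. There are $\ll(dMcn)^\eps$ choices for $(\fm,\fm')$.
The class of $\fm\fm'$ is that of $\fa^{-2}$, so genus theory leaves
$\ll d^\eps$ choices for $\fa$. Then $\fb$ is determined, and so are
$\alpha$ and $\alpha'$ up to units. It remains to choose $\fl$. Write
$\fa/\phi(M\fb)\simeq\Z/g\times\Z/g'$ with $g\mid g'$, so that $g^2\mid
n$. The lattice $\fl$ corresponds to a subgroup of order $M$ of this
group. If the projection of such a subgroup to $\Z/g$ has order $r$, then
$r\mid(g,M)$, and its intersection with $\Z/g'$ is determined. The
subgroup is then given by a homomorphism from $\Z/r$ to a cyclic group,
which leaves at most $r$ choices. As $(g,M)^2\mid(n,M^2)$, the number of
triples is $\ll(dMcn)^\eps(n,M^2)^{1/2}$.

To bound each Kloosterman sum, we may assume by~\eqref{eq:change} that
$C=\mathrm{diag}(c_1,c_2)$. Then $Q_C=[c_2^2q_1,c_1c_2q_2,c_1^2q_3]$. The
integer $b=c_1^2(c_2/c_1,q_3)$ divides $c$ and all coefficients of $Q_C$.
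By~\eqref{eq:xpm} it divides $2n$. So~\eqref{eq:weil} gives
\[
\Kl(Q,LT;C)\ll c^{1/2+\eps}c_1b^{1/2}\ll c^{1/2+\eps}\sq(c)(c,n)^{1/2}.
\]
We conclude by noting that
\[
\sum_{n\leq Y}(c,n)(M^2,n)\leq\sum_{r\mid c}\sum_{r'\mid M^2}
\frac{rr'Y}{[r,r']}\leq\tau(c)\tau(M^2)(c,M^2)Y.\qedhere
\]
\end{proof}

\subsection{Quasi-orthogonality}

\begin{proposition}\label{pr:ortho}
We have $E_k(U^{L,M})=R_k^1+R_k^{\rm sim}+R_k^{\rm gen}$, where the terms
come from rank $1$, from the similitudes, and from the remaining moduli
of rank $2$. They satisfy
\begin{gather*}
R_k^1\ll\frac{(dM)^{1/2}}{K^{4/3-\eps}},\qquad
\|R_k^1\|_K\ll\frac{(dM)^{1/2}}{K^{3/2-\eps}},\qquad
R_k^{\rm sim}\ll\frac{(dL)^{1/2}}{K^{2-\eps}},\\
\|R_k^{\rm gen}\|_K\ll\frac{(dLM)^{1/2}}{K^{5/2-\eps}}
+\frac{(dM)^{3/2}L}{K^{4-\eps}},\qquad
\langle R_k^{\rm gen}\rangle_K\ll\frac{(dM)^{3/2}L}{K^{5-\eps}}.
\end{gather*}
All three terms are negligible if $200d^2LM^2\leq K^2$.
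\end{proposition}

\begin{proof}
Insert~\eqref{eq:kitaoka} into~\eqref{eq:nu}, with $L'=M'=1$. As in the
proof of Lemma~\ref{lm:basis}, rank $0$ contributes exactly
$\mu(U^{L,M})$.

\medskip
\textbf{Step 1 (rank $1$).} The integers represented by $LT$ have the
form $Ls$. We have $\sum_Qr_Q(Ls)\ll\tau(Ls)$. The sum $\sum_Tr_T(s)$ is
bounded by a constant times the number of square roots of $-dM^2$ modulo
$4s$, which is $\ll s^{1/2+\eps}$. Also $(Ls,c)\leq L\sq(cs)$. Collecting
the terms with $cs=n$, we get
\begin{equation}\label{eq:rank1}
R_k^1=i^k\sum_{n\geq1}b(n)J_{k-3/2}\Bigl(\frac{\pi dM}n\Bigr),\qquad
b(n)\ll\frac{M^{1/2}}{h_M}(Ln)^\eps\sq(n),
\end{equation}
with $b(n)$ independent of $k$. By~\eqref{eq:small}, the terms with
$n>2\pi dM/K$ have a negligible sum. Over the other terms,
$\sum|b(n)|\ll(dM)^{1/2}K^{-1+\eps}$ by~\eqref{eq:sq} and~\eqref{eq:hM}.
Both bounds for $R_k^1$ now follow from~\eqref{eq:halfint}.

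\medskip
\textbf{Step 2 (truncation in rank $2$).} Rank $2$ contributes
\begin{equation}\label{eq:rank2}
\frac{4\pi^2d_\Lambda M^{1/2}}{wh_M}\sum_{c\geq1}\sum_{n\geq0}
\frac{A(c,n)}{c^{3/2}}\cJ_k(x_+,x_-).
\end{equation}
The terms with $n=0$ form $R_k^{\rm sim}$, and the others form
$R_k^{\rm gen}$. Put
\[
X=16\pi^2dLM/K^2,\qquad Y=dMX.
\]
By~\eqref{eq:xpm}, we have $x_-\leq\frac K2(Y/(n+dMc))^{1/2}$. By
\eqref{eq:small} and Lemma~\ref{lm:count}, we may therefore restrict to
$c\leq X$ and $n\leq Y$, with negligible error. If $200d^2LM^2\leq K^2$,
no term is left, either here or in Step~1.

\medskip
\textbf{Step 3 (similitudes).} Put $Z=4\pi\sqrt{dL}$ and
$B(m)=A(Mm,0)/(h_MMm)$. Formula~\eqref{eq:id1} with $u=0$ gives
\begin{equation}\label{eq:Rsim}
R_k^{\rm sim}=\frac{4\pi^2d_\Lambda}{wZ}\sum_{m\geq1}B(m)
\int_0^{Z/\sqrt m}J_{2k-3}(t)\,dt.
\end{equation}
For odd $j\geq3$ and any $y>0$, Bessel's integral shows that
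\[
\int_0^yJ_j(t)\,dt=\frac1\pi\int_0^\pi\frac{\sin j\theta}{\sin\theta}
\bigl(1-\cos(y\sin\theta)\bigr)\,d\theta\ll\log j.
\]
Only $m\leq Z^2/K^2$ matters, and $B(m)\ll\tau(m)\sq(m)$. Hence
$R_k^{\rm sim}\ll ZK^{-2+\eps}$.

\medskip
\textbf{Step 4 (the remaining moduli).} Fix $c\leq X$. By~\eqref{eq:xpm},
Lemma~\ref{lm:sieve} applies with $\beta=4\pi\sqrt L/c$, and
$\sqrt Y/\beta=dMc/K$. With Lemma~\ref{lm:count} and partial summation,
it yields
\[
\Bigl\|\sum_{1\leq n\leq Y}A(c,n)\cJ_k(x_+,x_-)\Bigr\|_K^2\ll
\frac{c\,\gamma(c)^2}{K^{2-\eps}}\Bigl(1+\frac{dMc}K\Bigr)\frac{dMc}K.
\]
We sum over $c$ using the triangle inequality, \eqref{eq:hM}
and~\eqref{eq:sq}. Up to a negligible error,
\[
\|R_k^{\rm gen}\|_K\ll K^\eps\sum_{c\leq X}\gamma(c)
\Bigl(\frac1{c^{1/2}K^{3/2}}+\frac{(dM)^{1/2}}{K^2}\Bigr)
\ll K^\eps\Bigl(\frac{X^{1/2}}{K^{3/2}}+\frac{(dM)^{1/2}X}{K^2}\Bigr).
\]
This is the stated bound.

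For the smooth average, Lemma~\ref{lm:smooth} gives
$\langle\cJ_k\rangle_K\ll dMc/(nK^3)$. Lemma~\ref{lm:count} and
Cauchy--Schwarz give $\sum_{1\leq n\leq Y}|A(c,n)|/n\ll K^\eps
c^{1/2}\gamma(c)$. Hence, again up to a negligible error,
\[
\langle R_k^{\rm gen}\rangle_K\ll\frac{(dM)^{1/2}}{K^{3-\eps}}
\sum_{c\leq X}\gamma(c)\ll\frac{(dM)^{3/2}L}{K^{5-\eps}}.\qedhere
\]
\end{proof}

\section{Similitudes and Saito--Kurokawa lifts}\label{s:sk}

In this section $d$ is fixed, and implied constants may depend on it. A
function of $L\geq1$ is called \emph{limit periodic} if it is a uniform
limit of periodic functions. We show that $R_k^{\rm sim}$ and
$\nu_k^\sharp(U^{L,M})$ each have a main term equal to
$L^{1/2}/((k-1)(k-2))$ times a limit periodic function. The Ramanujan
bound will then force the two functions to agree. This spares us an exact
evaluation of the Kloosterman sums.

\subsection{Kloosterman sums at similitudes}

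Define $\Kl_p$ in the same way as $\Kl$, with $\Z_p$ in place of $\Z$ and
with the character $e_p$ of $\Q_p/\Z_p\subset\Q/\Z$ in place of $e$. The
terms of $\Kl$ are indexed by the symmetric matrices $C^{-1}D$ modulo
integral ones, subject to the local conditions that $(C\ D)$ be integral
and primitive. Hence $\Kl=\prod_p\Kl_p$. Formula~\eqref{eq:change} holds
for $\Kl_p$ with $g_i\in\GL(2,\Z_p)$. The substitution
$(A,D)\mapsto(tA,t^{-1}D)$ shows that
\begin{equation}\label{eq:scalar}
\Kl_p(tQ,T;C)=\Kl_p(Q,tT;C)\qquad(t\in\Z_p^\times).
\end{equation}

Fix $Q$ and $T$, and let $C$ be the similitude attached to
$\alpha\in\fc$ in \S\ref{ss:count}. For $L\in\Z_p$, put
\[
f_p(\alpha,L)=p^{-v_p(c)}\Kl_p(Q,LT;C).
\]
This equals $1$ if $p\nmid c$.

\begin{lemma}\label{lm:local}
Let $a=v_p(c_1)$.
\begin{enumerate}
\item We have $|f_p(\alpha,L)|\leq p^a$, and $f_p(\alpha,L)$ depends on
$L$ only modulo $p^a$.
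\item If $\alpha,\xi\alpha\in\fc$ and $\xi$ is a unit at the primes above
$p$, then $f_p(\xi\alpha,L)=f_p(\alpha,L/\Nm\xi)$.
\item If $p\mid c$ and $p\nmid c_1M$, then $f_p(\alpha,L)=1-1/p$.
\item If $p\nmid2dM$, then $|f_p(\alpha,L)|\leq4(a+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (2), let $g$ be the matrix of multiplication by $\xi$ on
$\fa\otimes\Z_p$. Then $\det g=\Nm\xi$ and $\T gQg=(\Nm\xi)Q$. Replacing
$\alpha$ by $\xi\alpha$ replaces $C$ by $\T g^*C$. By~\eqref{eq:change},
this amounts to replacing $Q$ by $Q/\Nm\xi$. Now
apply~\eqref{eq:scalar}.

For the other parts, we may assume that $p\mid c$ and that
$C=\mathrm{diag}(c_1,c_0c_1)$. Write $T=[t_1,t_2,t_3]$.
Then~\eqref{eq:sim} says that
\[
t_3=Mc_0q_1,\qquad t_2=-Mq_2,\qquad c_0t_1=Mq_3.
\]
The matrices $D$ have the shape
$\bigl(\begin{smallmatrix}y_1&y_2\\c_0y_2&y_3\end{smallmatrix}\bigr)$,
with $y_1,y_2$ modulo $c_1$ and $y_3$ modulo $c_0c_1$. Put
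\[
x=t_1y_1+t_2y_2+Mq_1y_3,\qquad G=\det D=y_1y_3-c_0y_2^2.
\]
Then $\Tr(C^{-1}DT)=x/c_1$, and (1) follows.

If $p\mid c_1$, primitivity means that $G$ is a unit. If $p\nmid c_1$, it
means that $y_3$ is a unit, and we may take $(y_1,y_2)=(1,0)$. In either
case we can choose $A=\T D^{-1}$ and $B=0$. This gives
\[
\Tr(AC^{-1}Q+C^{-1}DLT)=\frac x{c_1}\Bigl(L+\frac1{MG}\Bigr).
\]
Under the hypothesis of (3), this lies in $\Z_p$. So every term equals
$1$, which proves (3).

It remains to prove (4), for $a\geq1$. We have
\[
f_p(\alpha,L)=p^a\int_{\Z_p^3}\one_{p\nmid G}\;
e_p\Bigl(\frac x{c_1}\Bigl(L+\frac1{MG}\Bigr)\Bigr)\,dy.
\]
The linear form $x$ is primitive, because $T$ is. The restriction $G_0$
of $G$ to the plane $x=0$ has discriminant $t_2^2-4t_1t_3=-dM^2$, which
is a unit. So this plane splits off orthogonally, and there are
coordinates $(x,z)\in\Z_p\times\Z_p^2$ in which $G=\eta x^2+G_0(z)$, with
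$\eta\in\Z_p$.

For $p\nmid r$, the Gauss sum $\int e_p(rG_0(z)/p^j)\,dz$ equals
$(\chi_d(p)/p)^j$. By Fourier inversion and the formula for Ramanujan
sums, the set of $z$ with $G_0(z)\equiv v\pmod{p^a}$ has measure
$p^{-a}\sum_{j=0}^a\rho_j\one_{p^j\mid v}$, where $|\rho_j|\leq2$ and
$\rho_j$ does not depend on $v$. Therefore
\[
f_p(\alpha,L)=\sum_{j=0}^a\rho_j\sum_{G\in(\Z/p^a)^\times}\;
\int_{\eta x^2\equiv G\ (p^j)}
e_p\Bigl(\frac x{c_1}\Bigl(L+\frac1{MG}\Bigr)\Bigr)\,dx.
\]
The domain of integration is a union of at most two cosets of $p^j\Z_p$.
So the integral is at most $2p^{-j}$ in absolute value. It vanishes
unless $L+(MG)^{-1}\equiv0\pmod{p^{a-j}}$, which leaves at most $p^j$
values of $G$. This proves (4).
\end{proof}

\begin{lemma}\label{lm:mean}
For each $M$ there is a limit periodic function
$L\mapsto\kappa_0(L,M)$ such that, for all small $\eps>0$ and all $Y>0$,
\[
\sum_{m\leq Y}B(m)=\kappa_0(L,M)Y+O(M^\eps Y^{3/4+\eps}),
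\]
uniformly in $L$ and $M$.
\end{lemma}

\begin{proof}
The left side is the average over $T$ of a combination, with coefficients
of modulus $1$, of $2h$ sums of the form
\[
\sum_{0\neq\alpha\in\fc,\ \Nm\fn\leq Y}\;\prod_pf_p(\alpha,L),\qquad
\fn=\alpha\fc^{-1}.
\]
It suffices to treat one of them. Call an integral ideal primitive if no
integer $>1$ divides it. Write uniquely $\fn=c_1\fn_1\fn_2$, where
$\fn_1,\fn_2$ are primitive, $\fn_1\mid(c_1M)^\infty$ and
$(\fn_2,c_1M)=1$. Fix $c_1$ and $\fn_1$, and put $\fc'=c_1\fn_1\fc$. Then
$\alpha\in\fc'$ and $\fn_2=\alpha\fc'^{-1}$.

By Lemma~\ref{lm:local}(1) and (2), the product
$\Psi(\alpha)=\prod_{p\mid c_1M}f_p(\alpha,L)$ depends only on $\alpha$
modulo $c_1\fc'$ and on $L$ modulo $c_1$. We extend it by zero to a
function on $\fc'/c_1\fc'$. By parts (1) and (4),
\[
|\Psi|\ll c_1^\eps\,(c_1,(2dM)^\infty).
\]
Let $\theta(\fn_2)=\prod_{p\mid\Nm\fn_2}(1-1/p)$ if $\fn_2$ is primitive
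and coprime to $c_1M$, and let $\theta(\fn_2)=0$ otherwise. By part (3),
we must sum $\Psi(\alpha)\theta(\alpha\fc'^{-1})$ over $\alpha\in\fc'$.

Write $\theta(\fn_2)=\sum_{\fr\mid\fn_2}\theta^*(\fr)$. The function
$\theta^*$ factors over the rational primes, and each local factor is at
most $4$ in absolute value. Moreover $\theta^*(\fr)=-1/p$ if
$\Nm\fr=p\nmid c_1M$. Hence
\begin{equation}\label{eq:theta}
\sum_{\fn_1\mid(c_1M)^\infty}\sum_\fr
\frac{|\theta^*(\fr)|}{\Nm(\fn_1\fr)^{3/4}}\ll(c_1M)^\eps.
\end{equation}

For each $\fr$, we are left with the sum of $\Psi(\alpha)$ over the
non-zero $\alpha\in\fc'\fr$ with $\Nm\alpha\leq Y'\Nm(\fc'\fr)$, where
$Y'=Y/(c_1^2\Nm(\fn_1\fr))$. If $Y'\geq c_1^2$, we count lattice points
in each of the $c_1^2$ classes modulo $c_1\fc'\fr$. Otherwise we estimate
trivially. The sum is $2\pi d^{-1/2}Y'$ times the mean of $\Psi$ on
$\fc'\fr$, with an error
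\[
\ll\max|\Psi|\cdot\min(Y',c_1\sqrt{Y'})\leq
\max|\Psi|\cdot c_1^{2-2\sigma}Y'^\sigma,\qquad\sigma=\tfrac34+\eps.
\]
By~\eqref{eq:theta}, the errors add up to
\[
\ll M^\eps Y^\sigma\sum_{c_1}
\frac{(c_1,(2dM)^\infty)}{c_1^{1+2\eps}}
\ll M^\eps Y^\sigma\prod_{p\mid2dM}(1-p^{-2\eps})^{-1}
\ll M^{2\eps}Y^\sigma.
\]
The main terms give $Y$ times a series over $c_1,\fn_1,\fr$. Its terms
are periodic in $L$, and the same bounds show that it converges uniformly
in $L$.
\end{proof}

\begin{proposition}\label{pr:sim}
For each $M$ there is a limit periodic function $L\mapsto\kappa(L,M)$
such that, for $dLM^2\leq K^{10}$,
\[
\Bigl\|R_k^{\rm sim}-\frac{\kappa(L,M)L^{1/2}}{(k-1)(k-2)}\Bigr\|_K
\ll L^{1/4}K^{-3/2+\eps}.
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:Rsim},
\[
R_k^{\rm sim}=\frac{4\pi^2d_\Lambda}{wZ}\int_0^\infty
\Bigl(\sum_{m\leq Z^2/t^2}B(m)\Bigr)J_{2k-3}(t)\,dt.
\]
Insert Lemma~\ref{lm:mean}. The main term has the stated shape, because
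\[
\int_0^\infty J_{2k-3}(t)\frac{dt}{t^2}=\frac1{4(k-1)(k-2)}.
\]
In the error term, the range $t\leq K/2$ is negligible
by~\eqref{eq:small}. By~\eqref{eq:bessel}, the rest has norm
\[
\ll\frac{M^\eps}{ZK}\Bigl(\int_{K/2}^\infty
\Bigl(\frac Zt\Bigr)^{3+4\eps}t\,dt\Bigr)^{1/2}
\ll Z^{1/2}K^{-3/2+O(\eps)}.\qedhere
\]
\end{proof}

\subsection{Averages over Saito--Kurokawa lifts}

\begin{proposition}\label{pr:sk}
For all $L,M$ and even $k\geq6$, we have
$\nu_k^\sharp(U^{L,M})\ll(LM)^{1/2+\eps}k^{-2}$ and
\[
\nu_k^\sharp(U^{L,M})=\frac{\kappa^\sharp(L,M)L^{1/2}}{(k-1)(k-2)}
+O\bigl((kLM)^\eps L^{1/2}Mk^{-5/2}\bigr),
\]
where $\kappa^\sharp(L,M)$ is limit periodic in $L$. If $\Lambda=1$, then
$\kappa^\sharp(L,1)\asymp1$.
\end{proposition}

\begin{proof}
The lifts $F$ correspond to Hecke eigenforms $g=\sum c(n)e(nz)$ in
Kohnen's plus space of weight $k-1/2$. These correspond in turn to
eigenforms $f$ of weight $2k-2$ on $\SL(2,\Z)$, with normalized
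eigenvalues $\lambda_f(n)$. By~\cite[\S\S5--6]{EZ} and~\cite{KZ}, we have
for $T\in\cF_M$
\[
a(F,LT)=\sum_{t\mid L}t^{k-1}c\Bigl(\frac{dL^2M^2}{t^2}\Bigr),\qquad
c(dn^2)=c(d)n^{k-3/2}\psi_f(n),
\]
where $\psi_f(n)=\sum_{t\mid n}\mu(t)\chi_d(t)t^{-1/2}\lambda_f(n/t)$.
Deligne's bound gives $\psi_f(n)\ll n^\eps$.

If $\Lambda\neq1$, then $\omega_k^F=0$ for every lift, and we take
$\kappa^\sharp=0$. Let $\Lambda=1$. Whenever $\omega_k^F\neq0$, the key
relation~\eqref{eq:key} gives
\begin{equation}\label{eq:Usk}
U^{L,M}(F)=(LM)^{1/2}\sum_{t\mid L}t^{-1/2}\psi_f(tM).
\end{equation}

We use two classical formulas, in which $C_1,C_2>0$ are absolute
constants. The first is the norm formula of Kohnen and
Skoruppa~\cite{KS},
\[
\langle F,F\rangle=C_1\pi^{-k}\Gamma(k)L(f,\tfrac32)\langle g,g\rangle.
\]
Here $L(f,s)$ has center $1/2$, so that $3/2$ is the point $s=k$ in the
classical normalization. The second is the Petersson formula for the plus
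space~\cite[Proposition~4]{Ko}, with its Kloosterman sums bounded
trivially:
\begin{equation}\label{eq:kohnen}
\sum_g\rho_g\psi_f(n)=\one_{n=1}+
O\Bigl(\sum_{c\geq1}\Bigl|J_{k-3/2}\Bigl(\frac{\pi dn}c\Bigr)\Bigr|\Bigr),
\qquad
\rho_g=\frac{C_2\Gamma(k-\frac32)|c(d)|^2}
{(4\pi d)^{k-3/2}\langle g,g\rangle}.
\end{equation}
The error is $O(k^{-100})$ for $n\leq k/7d$. In particular
$\sum_g\rho_g\ll1$. The norm formula gives
\[
\omega_k^F=\frac{C(d)\,\rho_g}{(k-1)(k-2)L(f,\frac32)},
\]
where $C(d)>0$ depends only on $d$. Since $L(f,\frac32)\asymp1$, the
first assertion follows from~\eqref{eq:Usk}.

For the second, expand
\[
\frac1{L(f,\frac32)}=\sum_{r\geq1}\frac{\mu(r)\lambda_f(r)}{r^{3/2}}
\prod_{p\nmid r}(1+p^{-3}).
\]
The Hecke relations read $\lambda_f(p)=\psi_f(p)+\chi_d(p)p^{-1/2}$ and
$\lambda_f(p)\psi_f(p^j)=\psi_f(p^{j+1})+\psi_f(p^{j-1})$ for $j\geq1$.
So for squarefree $r$, the product $\lambda_f(r)\psi_f(n)$ is a
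combination of at most $\tau(r)$ values $\psi_f(m)$ with $m\mid rn$. The
coefficients are independent of $f$ and bounded by $1$. The coefficient
of $\psi_f(1)$ is $\chi_d(r/n)(r/n)^{-1/2}$ if $n\mid r$, and zero
otherwise. We apply~\eqref{eq:kohnen} when $rn\leq k/7d$, and Deligne's
bound for larger $r$. This gives
\[
\sum_g\frac{\rho_g\psi_f(n)}{L(f,\frac32)}=\mathcal M(n)+
O\Bigl((kn)^\eps\sqrt{\frac nk}\Bigr),\qquad
\mathcal M(n)=\frac{\mu(n)}{n^{3/2}}\prod_{p\nmid n}
\Bigl(1-\frac{\chi_d(p)}{p^2}+\frac1{p^3}\Bigr).
\]
By~\eqref{eq:Usk}, the asymptotic formula holds with
\[
\kappa^\sharp(L,M)=C(d)M^{1/2}\sum_{t\geq1}\one_{t\mid L}\,
t^{-1/2}\mathcal M(tM).
\]
This series converges uniformly in $L$, so it is limit periodic. Finally,
\[
\kappa^\sharp(L,1)=C(d)\prod_p
\Bigl(1-\frac{\chi_d(p)+\one_{p\mid L}}{p^2}+\frac1{p^3}\Bigr)\asymp1.
\qedhere
\]
\end{proof}

\subsection{Matching the main terms}

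By Weissauer's theorem~\cite{We}, the forms which are not lifts are
tempered at every prime. Since $\nu_k(1)\ll1$, it follows
from~\eqref{eq:tempered} that
\begin{equation}\label{eq:ram}
E_k^\flat(U^{L,M})\ll(LM)^\eps.
\end{equation}

\begin{proposition}\label{pr:match}
We have $\kappa(L,M)=\kappa^\sharp(L,M)$ for all $L$ and $M$.
\end{proposition}

\begin{proof}
Fix $M$, let $L$ be large, and take $K=L^{1/5}$. Apply
$\langle\cdot\rangle_K$ to the identity
\begin{equation}\label{eq:flat}
E_k^\flat(U^{L,M})=R_k^1+R_k^{\rm gen}+
\bigl(R_k^{\rm sim}-\nu_k^\sharp(U^{L,M})\bigr).
\end{equation}
The left side is $O(K^\eps)$ by~\eqref{eq:ram}. So are the averages of
$R_k^1$ and $R_k^{\rm gen}$, by Proposition~\ref{pr:ortho}, and those of
the error terms in Propositions~\ref{pr:sim} and~\ref{pr:sk}. Since
$L^{1/2}K^{-2}=K^{1/2}$, we obtain
\[
\kappa(L,M)-\kappa^\sharp(L,M)\ll_MK^{-1/2+\eps}.
\]
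So the difference $\Theta(L)$ tends to $0$ as $L\to\infty$. It is also
limit periodic. Given $\eta>0$, there is therefore $q\geq1$ with
$|\Theta(L)-\Theta(L+jq)|\leq\eta$ for all $L,j\geq1$. Letting
$j\to\infty$ gives $|\Theta(L)|\leq\eta$. Hence $\Theta=0$.
\end{proof}

\section{Local equidistribution}\label{s:equi}

By Lemma~\ref{lm:basis} and the triangle inequality, it is enough to
prove each upper bound for $\varphi=U^{L,M}$ and $N=LM^2$, with
$\|\varphi\|_2$ replaced by $1$. We may assume that $K$ is large. Indeed,
for bounded $K$, Theorem~\ref{th:uniform} involves finitely many cases,
and the other upper bounds follow from~\eqref{eq:ram} and
Proposition~\ref{pr:sk}.

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
We apply Proposition~\ref{pr:ortho}. For $R_k^1$ and $R_k^{\rm sim}$ we
use the pointwise bounds. The quadratic mean of $R_k^{\rm gen}$ over
$\mathcal W$ is at most
\[
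\Bigl(\frac KH\Bigr)^{1/2}\|R_k^{\rm gen}\|_K\ll
K^\eps\Bigl(\frac{(dN)^{1/2}}{K^2}+\frac{d^{3/2}N}{H^{1/2}K^{7/2}}\Bigr).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:flat}]
If $N>K^5$, both bounds follow from~\eqref{eq:ram}. Let $N\leq K^5$. By
\eqref{eq:flat} and Propositions~\ref{pr:ortho}, \ref{pr:sim},
\ref{pr:sk} and~\ref{pr:match},
\[
\|E_k^\flat(U^{L,M})-R_k^{\rm gen}\|_K\ll
K^\eps(N^{1/4}K^{-3/2}+N^{1/2}K^{-5/2}).
\]
The same bound then holds for the smooth average. It remains to add the
two estimates for $R_k^{\rm gen}$ in Proposition~\ref{pr:ortho}. For the
first assertion, note that
$N^{1/2}K^{-5/2}\leq N^{1/4}K^{-3/2}+NK^{-4}$. For the second, note that
$NK^{-5}\leq N^{1/2}K^{-5/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(1) If $200d^2N\leq K^2$, the error is negligible by
Proposition~\ref{pr:ortho}. If $K^2/(200d^2)<N\leq K^4$, the same
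proposition gives
\[
\|E_k(U^{L,M})\|_K\ll K^\eps\Bigl(\frac{N^{1/4}}{K^{3/2}}
+\frac{N^{1/2}}{K^2}+\frac N{K^4}\Bigr)\ll\frac{N^{1/2+\eps}}{K^2}.
\]
If $N>K^4$, we use~\eqref{eq:ram} and the first bound of
Proposition~\ref{pr:sk}.

(2) Take $\varphi=U^{N,1}$. Its norms are as stated, by
Lemma~\ref{lm:basis} and~\eqref{eq:tempered}. As $N\leq K^{1/\delta}$,
Proposition~\ref{pr:sk} shows that $\nu_k^\sharp(\varphi)$ is positive
and $\asymp N^{1/2}K^{-2}$ for all $k\sim K$. As $N\geq K^{2+\delta}$,
Theorem~\ref{th:flat} gives
$\langle E_k^\flat(\varphi)\rangle_K=o(N^{1/2}K^{-2})$. Therefore
\[
\|E_k(\varphi)\|_K\gg|\langle E_k(\varphi)\rangle_K|\gg N^{1/2}K^{-2}.
\]
If $N\geq K^{4+\delta}$, then~\eqref{eq:ram} gives
$E_k^\flat(\varphi)=o(N^{1/2}K^{-2})$ for every $k\sim K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sample}]
For $d=4$, Sugano's formula gives
$\lambda(F,p)=U^{p,1}(F)+(1+\chi_4(p))p^{-1/2}$; see
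\cite[Remark~2.6]{KST}. Since $E_k(1)$ is negligible, the result follows
from the upper and lower bounds just proved for $U^{p,1}$.
\end{proof}

\section{Applications to individual weights}\label{s:appl}

In the setting of~\cite[Theorem~1.6]{KST}, where the set of primes is
fixed, the exceptional weights can be chosen independently of the test
function.

\begin{corollary}\label{cor:density}
Fix $d$, $\Lambda$, $\eps>0$ and a finite set of primes $\mathbf S$. For
all even $k$ outside a set of density zero, the estimate
\[
E_k(\varphi)\ll N^{1/2+\eps}k^{-2+\eps}\|\varphi\|_2
\]
holds simultaneously for all $N$ composed of primes in $\mathbf S$ and
all $\varphi\in\cP(N)$.
\end{corollary}

\begin{proof}
Let $\Sigma_k=\sum(LM^2)^{-1-2\eps}|E_k(U^{L,M})|^2$, where $L$ and $M$
run over the integers composed of primes in $\mathbf S$. For these,
$\|U^{L,M}\|_2\asymp1$ and $\sum(LM^2)^{-\eps}<\infty$. So
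Theorem~\ref{th:main} gives $\sum_{k\sim K}\Sigma_k\ll K^{-3}$. Hence
$\Sigma_k\leq k^{-4+2\eps}$ for all but $O(K^{1-2\eps})$ weights $k\sim
K$. By Lemma~\ref{lm:basis} and Cauchy--Schwarz,
$|E_k(\varphi)|^2\ll N^{1+2\eps}\Sigma_k\|\varphi\|_2^2$.
\end{proof}

Finally, we show that the mean over $k$ cannot be dropped from
Theorem~\ref{th:main}. As in the work of Jung and Sardari~\cite{JS} on
$\GL(2)$, the large values come from the transition range of the Bessel
function.

\begin{proposition}\label{pr:exceptional}
Let $d=4$, let $p$ be a large prime, and let $k$ be an even integer with
$|k-\frac32-4\pi p|\leq1$. Put $N=p^2$ and $\varphi=U^{1,p}\in\cP(N)$.
Then
\[
|E_k(\varphi)|\asymp k^{-5/6}\asymp
k^{1/6}\cdot N^{1/2}k^{-2}\|\varphi\|_2.
\]
\end{proposition}

\begin{proof}
Follow the proof of Proposition~\ref{pr:ortho} with $K=k$, $L=1$ and
$M=p$. We have $X<1$, so rank $2$ is negligible. In~\eqref{eq:rank1}, the
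terms with $n\geq2$ are negligible by~\eqref{eq:small}. The term $n=1$
has $c=s=1$, and only the principal form $T$ represents $1$. The middle
coefficient $p_2$ of a form of discriminant $-4$ is even, so each
$H^\pm(P,S;1)$ equals $1$. Hence $b(1)\asymp p^{1/2}/h_p\asymp p^{-1/2}$.
Finally, $J_{k-3/2}(4\pi p)\asymp k^{-1/3}$ by~\cite[10.19.8]{DLMF}.
\end{proof}

\end{document}
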